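\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Intrinsic $n$-linking is not detected mod 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every embedding of an intrinsically linked graph contains two cycles with odd linking number. Naimi's survey of intrinsic knotting and linking asks whether linking numbers mod 2 also detect intrinsic $n$-linking. We show that they do not. For each $n\geq 5$ we construct a graph that contains a non-split $n$-component link in every embedding, but has an embedding in which no $n$-component link is held together by odd linking numbers.

The discrepancy can exceed any constant factor: there are intrinsically $10^k$-linked graphs with an embedding in which odd linking numbers hold together at most $2\cdot 9^k$ components.
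\end{abstract}

\noindent\textbf{AMS Classification}\quad 57M15; 57K10, 05C10

\noindent\textbf{Keywords}\quad Intrinsically $n$-linked graph, spatial graph, linking number, Petersen graph

\section{Introduction}

The theorem of Sachs \cite{sachs} and of Conway and Gordon \cite{cg} that every embedding of $K_6$ contains a non-split link is proved by a parity argument, and the link it produces has odd linking number. Robertson, Seymour and Thomas \cite{rst} showed that parity accounts for all intrinsic linking: if every embedding of a graph contains a non-split link, then every embedding contains two cycles with odd linking number.

A graph is \emph{intrinsically $n$-linked} if each of its embeddings contains a non-split link of $n$ components. Flapan, Naimi and Pommersheim \cite{fnp} proved that $K_{10}$ is intrinsically 3-linked, again by finding odd linking numbers. Together with Foisy \cite{ffnp}, they constructed minor minimal examples for every $n$. In \cite[Section 3]{naimi}, Naimi records as open the question of whether every intrinsically $n$-linked graph is intrinsically $n$-linked mod 2. That question is the subject of this paper.

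Call a link \emph{connected mod $d$} if we obtain a connected graph by taking its components as vertices, and joining two of them when their linking number is non-zero mod $d$. Such a link is non-split. A graph is \emph{intrinsically $n$-linked mod $d$} if every embedding contains an $n$-component link that is connected mod $d$. For $d=2$ this is the weakest condition under which odd linking numbers certify that a link is non-split. Our examples therefore also apply if one asks for a chain, a star, or any other connected pattern of odd linking numbers.

We answer the question in the negative.

\medskip
\noindent\textbf{Theorem \ref{main}}\quad\textsl{For every $n\geq 5$ there is a graph that is intrinsically $n$-linked mod $4$, and hence intrinsically $n$-linked, but is not intrinsically $n$-linked mod $2$.}
\medskip

Linking numbers mod 2 do not even determine the order of magnitude of the number of components that a graph forces.

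\medskip
\noindent\textbf{Theorem \ref{gap}}\quad\textsl{For every $k\geq 1$ there is a graph that is intrinsically $10^k$-linked mod $4$, and has an embedding in which every link that is connected mod $2$ has at most $2\cdot 9^k$ components.}
\medskip

It was already known that non-zero even linking numbers can be forced. Fleming and Diesl \cite{fd} found a link with linking number 2 mod 4 in every embedding of $K_{10}$, and non-split links with all linking numbers even in larger complete graphs. Tuffley \cite{tuffley}, extending work of Flapan, Mellor and Naimi \cite{fmn}, forced links in which every linking number is a non-zero multiple of a given integer. However, large complete graphs also contain large links that are connected mod 2. We need a graph in which an even linking number holds together more components than the odd ones can.

Our starting point is a graph on fourteen vertices with twelve distinguished links. Their linking numbers can all be even, but they can never all be zero. We then attach further components to selected edges, in such a way that only these twelve links collect the full number. The idea of attaching components by gluing copies of $K_{4,4}$ along edges comes from \cite{ffnp}. Rerouting a cycle and following its linking numbers by additivity is a technique used in \cite{fnp,fd,fmn}.

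We have made no attempt to keep the graphs small, and the example in Theorem \ref{main} has $O(n^4)$ vertices. By \cite{rst} there is no such example for $n=2$. Our construction does not reach $n=3$ or $n=4$, and these two cases remain open.

\section{The twelve link construction}

Graphs are finite and simple, and embeddings are piecewise linear embeddings in $S^3$. A \emph{link} in a graph is a non-empty set of pairwise disjoint cycles, and $|L|$ denotes the number of components of $L$. We write $(v_1,\dots,v_r)$ for the oriented cycle that visits these vertices in order, and $[Z]$ for the 1-chain of an oriented cycle $Z$. If a link is connected mod $d$ and has more than $n$ components, then deleting leaves of a spanning tree gives a sublink with exactly $n$ components that is connected mod $d$.

The only result on intrinsic linking that we need is the following. See also \cite[Theorem 1.1]{hn}.

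\begin{theorem}[Sachs \cite{sachs}]\label{sachs}
In every embedding of the Petersen graph or of $K_{3,3,1}$, the sum of the linking numbers of all two component links is odd.
\end{theorem}

Label the vertices of the Petersen graph $P$ by $h_0,\dots,h_5$, $x_0,x_1,x_2$ and $z$, so that the edges are
\[
h_kh_{k+1},\qquad h_kx_k,\qquad x_kz .
\]
Subscripts of $h$ are read mod 6. Subscripts of $x$, and of $y$ and $T$ below, are read mod 3. Recall that $P$ has girth five and no Hamiltonian cycle. It has exactly six two component links. For each $k\in\mathbf{Z}/6$ there is one consisting of $(z,x_k,h_k,h_{k+1},x_{k+1})$ and
\[
B_k=(h_{k+2},h_{k+3},h_{k+4},h_{k+5},x_{k+2}).
\]

Let $Y$ be the graph with vertices $p,q,y_0,y_1,y_2$ and edges $pq$, $py_i$, $qy_i$. Thus $Y$ consists of the three triangles $T_i=(p,y_i,q)$. Form the graph $H$ from $P-z$ and $Y$ by adding the three edges $x_iy_i$. We call these three edges the \emph{legs}, and we call $pq$ the \emph{spine}. Contracting $Y$ to a vertex turns $H$ back into $P$, so we call the fifteen edges of $H$ outside $Y$ the \emph{Petersen edges}.

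For $k\in\mathbf{Z}/6$ let
\begin{align*}
A_k^+&=(p,y_k,x_k,h_k,h_{k+1},x_{k+1},y_{k+1},q),\\
A_k^-&=(p,q,y_k,x_k,h_k,h_{k+1},x_{k+1},y_{k+1}).
\end{align*}
The twelve links $A_k^{\pm}\cup B_k$ will be called \emph{special}. Each contains the spine and ten Petersen edges, two of which are legs. These properties single them out.

\begin{lemma}\label{structure}
A link $L$ in $H$ has at most two components, at most two legs, and at most ten Petersen edges. If $L$ contains the spine, then either of the following conditions implies that $L$ is special.
\begin{enumerate}
\item[(i)] $L$ has two components and contains a leg.
\item[(ii)] $L$ contains ten Petersen edges.
\end{enumerate}
\end{lemma}

\begin{proof}
The three legs form an edge cut, so a cycle contains zero or two of them, and at most one component of $L$ contains any. Such a component meets $Y$ in a path between two of the $y_i$, and hence contains $p$ or $q$. A cycle that lies in $Y$ contains both $p$ and $q$. It follows that at most one component of $L$ meets $Y$. The graph $P-z$ has nine vertices and girth five, so at most one component misses $Y$. Thus $|L|\leq 2$.

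When $Y$ is contracted, the Petersen edges of $L$ form a union of disjoint cycles in $P$, so there are at most ten of them. Under (i) they form two cycles. The same is true under (ii), because $P$ has no Hamiltonian cycle. So in both cases $L$ consists of some $B_k$ together with a cycle made of the path $y_kx_kh_kh_{k+1}x_{k+1}y_{k+1}$ and a path in $Y$. The only paths in $Y$ from $y_k$ to $y_{k+1}$ that contain the spine are $y_kpqy_{k+1}$ and $y_kqpy_{k+1}$. Hence $L$ is special.
\end{proof}

\begin{lemma}\label{twomodfour}
In every embedding of $H$,
\[
\sum_{k\in\mathbf{Z}/6}\bigl(\lk(A_k^+,B_k)+\lk(A_k^-,B_k)\bigr)\equiv 2 \pmod 4 .
\]
In particular, some special link has linking number non-zero mod $4$.
\end{lemma}

\begin{proof}
Let $A_k=(p,y_k,x_k,h_k,h_{k+1},x_{k+1},y_{k+1})$. The graph $H-q$ is a subdivision of $P$, and its two component links are the $A_k\cup B_k$. By Theorem \ref{sachs}, the integer $\sigma=\sum_k\lk(A_k,B_k)$ is odd.

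We have
\[
[A_k^+]=[A_k]+[T_{k+1}],\qquad [A_k^-]=[A_k]-[T_k],
\]
and all of these cycles are disjoint from $B_k$. So the sum in the statement equals
\[
2\sigma+\sum_{k\in\mathbf{Z}/6}\lk(T_{k+1},B_k)-\sum_{k\in\mathbf{Z}/6}\lk(T_k,B_k).
\]

Let $R=(h_0,h_1,\dots,h_5)$. The cycles $B_k$ and $B_{k+3}$ traverse the path $h_{k+5}x_{k+2}h_{k+2}$ in opposite directions, and
\[
[B_k]+[B_{k+3}]=[R].
\]
Since $T_{k+3}=T_k$, pairing the terms $k$ and $k+3$ shows that each of the last two sums equals $\lk(T_0,R)+\lk(T_1,R)+\lk(T_2,R)$. They cancel, and what remains is $2\sigma$.
\end{proof}

\begin{lemma}\label{even}
There is an embedding of $H$ in which all twelve special links have even linking number.
\end{lemma}

\begin{proof}
Write $(k,\pm)$ for the link $A_k^\pm\cup B_k$. To \emph{clasp} two disjoint edges of an embedded graph is to pull a thin finger out of one and pass it once through the other. This changes the linking number of a two component link by $\pm1$ if each component contains one of the two edges, and otherwise leaves it unchanged.

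The edge $f_k=h_{k+3}h_{k+4}$ lies in $B_j$ exactly when $j\in\{k-1,k,k+1\}$. The edge $py_i$ lies in $A_j^+$ exactly when $j\equiv i$ mod 3, and in $A_j^-$ exactly when $j+1\equiv i$ mod 3. The same holds for $qy_i$ with the signs exchanged, and neither edge lies in any $B_j$. Hence each of the following clasps changes the parity of exactly two special links.
\[
\begin{array}{c|c}
\text{edges clasped}&\text{links changed}\\ \hline
f_k,\ py_k&(k,+),\ (k-1,-)\\
f_k,\ qy_k&(k,-),\ (k-1,+)\\
f_k,\ py_{k-1}&(k-1,+),\ (k+1,-)
\end{array}
\]

Regard the pairs in the right hand column, for all $k$, as the edges of a graph whose vertices are the twelve special links. The first two rows give two hexagons, and the hexagon containing $(k,\varepsilon)$ is determined by the sign $(-1)^k\varepsilon$. An edge from the third row joins the two hexagons, so this graph is connected. Performing the clasps along a path changes the parity of the links at its two ends, and of no other special link.

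Now start with any embedding of $H$. By Lemma \ref{twomodfour}, the number of special links with odd linking number is even. Divide them into pairs, and correct one pair at a time.
\end{proof}

These three lemmas remain true if the spine is subdivided into a path.

\section{Gluing constructions}

A \emph{rooted graph} is a graph $X$ with a distinguished edge, its root. Our basic example is $K_{4,4}$ rooted at any edge. The following property is well known, and we include the short proof.

\begin{lemma}\label{k44}
Every embedding of $K_{4,4}$ contains a two component link that contains the root and has odd linking number.
\end{lemma}

\begin{proof}
Contracting the root gives an embedding of $K_{3,3,1}$, which contains a link with odd linking number by Theorem \ref{sachs}. One component misses the contracted vertex, and so has at least four vertices. The other is then a triangle, consisting of the contracted vertex and one vertex from each side of $K_{3,3}$. When the contraction is undone, this triangle becomes a 4-cycle containing the root, and the linking number is unchanged.
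\end{proof}

In the next two lemmas the spine of $H$ may be subdivided. Let $E$ be a non-empty set of edges of $H$, let $X$ be a rooted graph, and let $M$ be a positive integer. Define $H[E,X,M]$ by taking $M$ new copies of $X$ for each $e\in E$, and identifying the root of each of these copies with $e$. The edge $e$ is retained. The \emph{interior} of a copy is the set of its vertices that are not in $H$. For a link $L$ in $H$, let $w(L)$ be the number of edges of $E$ that it contains.

A link in a copy of $X$ that passes through the root allows us to attach new components to a cycle of $H$. In an arbitrary embedding, attachments made at different edges may interfere with each other. Taking $M$ large lets us choose copies that do not interfere.

\begin{lemma}\label{lower}
Let $n\geq2$, $m=|E|$ and $M=m(m+17)n$. Suppose that every embedding of $X$ contains a link, connected mod $4$, that either has at least $n$ components, or contains the root and has at least $s+1$ components. Then every embedding of $H[E,X,M]$ contains a link $L$, connected mod $4$, that satisfies one of the following.
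\begin{enumerate}
\item[(a)] $|L|\geq n$.
\item[(b)] For some special link $L_0$, the link $L$ contains every edge of $L_0$ that is not in $E$, and $|L|\geq 2+s\,w(L_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an embedding, and assume that every link in it that is connected mod 4 has fewer than $n$ components. In each copy $K$ of $X$ we may then choose a link that is connected mod 4, contains the root, and has at least $s+1$ components. Let $D_K$ be the component containing the root, and let $N_K$ be the set of remaining components. All vertices of the cycles in $N_K$ lie in the interior of $K$.

Say that a cycle $Z$ \emph{disturbs} $K$ if $Z$ misses the interior of $K$ and $\lk(Z,C)\not\equiv0$ mod 4 for some $C\in N_K$. The cycle $Z$, together with one such $C$ from each copy that it disturbs, forms a link that is connected mod 4. So each cycle disturbs fewer than $n$ copies.

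We claim that for each $e\in E$ we can choose a copy $K(e)$ glued to $e$ in such a way that $K(e)$ is disturbed by none of the eighteen cycles $A_k^\pm$, $B_k$, and by no $D_{K(e')}$ with $e'\neq e$. Make the $m$ choices independently and uniformly at random. A fixed cycle disturbs $K(e)$ with probability less than $n/M$. Conditioning on $K(e')$ gives the same bound for the event that $D_{K(e')}$ disturbs $K(e)$. The probability of failure is therefore less than
\[
m\,(18+m-1)\,\frac nM=1,
\]
which proves the claim.

Fix such a choice, and replace every edge $e\in E$ by the path $D_{K(e)}-e$. The result is an embedded subdivision of $H$. Write $Z'$ for the cycle of this subdivision that corresponds to a cycle $Z$ of $H$. By Lemma \ref{twomodfour} there is a special link $L_0=A\cup B$ with $\lk(A',B')\not\equiv0$ mod 4.

Let $Z$ be $A$ or $B$. Then
\[
[Z']=[Z]+\sum_{e'\in E,\ e'\subset Z}\pm[D_{K(e')}].
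\]
If $e\in E$ is an edge of $Z$ and $C\in N_{K(e)}$, then $C$ is disjoint from every cycle in this equation. By the choice of $K(e)$,
\[
\lk(Z',C)\equiv\pm\lk(D_{K(e)},C)\pmod 4 .
\]
Thus $Z'$ and the cycles of $N_{K(e)}$ form a link that is connected mod 4.

Let $L$ consist of $A'$, $B'$, and the cycles of $N_{K(e)}$ for all edges $e\in E$ of $L_0$. These cycles are pairwise disjoint. The link $L$ is connected mod 4 and satisfies (b).
\end{proof}

In the other direction, the copies can be embedded so that they do not interact at all.

\begin{lemma}\label{upper}
Fix embeddings of $H$ and $X$. Suppose that every link in $X$ that is connected mod $2$ has at most $t$ components, and has at most $s+1$ components if it contains the root. Then for any $M$ there is an embedding of $H[E,X,M]$ in which every link $L$ that is connected mod $2$ satisfies one of the following.
\begin{enumerate}
\item[(a)] $L$ lies in the union of the copies glued to a single edge of $E$, and $|L|\leq\max(t,2s+1)$.
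\item[(b)] There is a link $L_0$ in $H$, connected mod $2$, with $|L|\leq |L_0|+s\,w(L_0)$. Moreover, $L_0$ contains every edge of $H$ that lies in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the given embedding of $H$ and add the copies one at a time. To add a copy along $e$, choose a thin ball that has $e$ in its boundary and is otherwise disjoint from the graph built so far. Removing the interior of a similar thin ball along the root of $X$ shows that the given embedding of $X$ lies in a ball whose boundary meets $X$ exactly in the root. Map this ball onto the thin ball along $e$ by an orientation preserving homeomorphism that takes the root to $e$.

Call $H$ and the copies of $X$ the \emph{pieces}. Linking numbers within a piece are those of its given embedding. Two disjoint cycles in different pieces lie in complementary closed balls, so their linking number is zero.

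Each copy is attached to the rest of the graph at two vertices, so every cycle $Z$ is of one of three kinds.
\begin{itemize}
\item An \emph{inner} cycle lies in one copy.
\item A \emph{double} cycle is the union of two paths between the ends of some $e\in E$, passing through the interiors of two different copies glued to $e$.
\item A \emph{main} cycle is obtained from a cycle $Z_H$ of $H$ by replacing some (possibly none) of its edges in $E$ with paths through copies glued to them.
\end{itemize}
For a copy $K$, put $Z_K=Z$ if $Z$ lies in $K$. If $Z$ meets the interior of $K$ but does not lie in $K$, let $Z_K$ be the path $Z\cap K$ closed up by the root. In all other cases let $Z_K$ be empty, and let $Z_H$ be empty if $Z$ is not main.

With the induced orientations, $[Z]=\sum_K[Z_K]$, where the sum is over all pieces. Every vertex of $Z_K$ is a vertex of $Z$. Hence for disjoint cycles $Z$ and $W$ we have
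\begin{equation}\label{pieces}
\lk(Z,W)=\sum_K\lk(Z_K,W_K),
\end{equation}
where a term with an empty entry is zero.

Let $L$ be connected mod 2. If all its components are inner, then (\ref{pieces}) shows that they lie in a single copy, and (a) holds. So assume that some component is not inner.

Suppose that a copy $K$ contains a component of $L$. A cycle that meets the interior of $K$ without lying in $K$ contains both ends of the root, so $L$ has at most one such component $Z$. By (\ref{pieces}), a component in $K$ has linking number zero with every component not in $K$, except possibly $Z$. Since $L$ is connected mod 2, this $Z$ must exist, and $Z_K$ together with the components of $L$ in $K$ forms a link that is connected mod 2. This link contains the root. Therefore $K$ contains at most $s$ components of $L$.

The components in $K$ are joined to the rest of $L$ only through $Z$. So deleting all inner components from $L$ leaves a link $L'$ that is still connected mod 2. No two components of $L'$ meet the interior of the same copy, so for these components (\ref{pieces}) reads $\lk(Z,W)=\lk(Z_H,W_H)$.

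If $L'$ contains a double cycle, that cycle is therefore its only component. It meets the interiors of just two copies, so $|L|\leq 2s+1$ and (a) holds.

Otherwise every component of $L'$ is main, and the cycles $Z_H$ for $Z\in L'$ form a link $L_0$ in $H$ that is connected mod 2. The link $L'$ meets the interiors of at most $w(L_0)$ copies, so $|L|\leq|L_0|+s\,w(L_0)$. An inner component of $L$ misses the ends of the root of its copy, so every edge of $H$ in $L$ belongs to $L'$, and hence to $L_0$. Thus (b) holds.
\end{proof}

For $n\geq5$, subdivide the spine of $H$ into $n-4$ edges, and let $E$ consist of these edges and the three legs. Then $|E|=n-1$. Define
\[
G_n=H[E,\,K_{4,4},\,n(n-1)(n+16)].
\]

\begin{theorem}\label{main}
For every $n\geq 5$ there is a graph that is intrinsically $n$-linked mod $4$, and hence intrinsically $n$-linked, but is not intrinsically $n$-linked mod $2$.
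\end{theorem}

\begin{proof}
We show that $G_n$ is such a graph. A special link $L_0$ contains two legs and the whole spine, so $w(L_0)=n-2$. By Lemma \ref{k44} we may apply Lemma \ref{lower} with $s=1$. Both of its conclusions give a link with at least $n$ components that is connected mod 4. So $G_n$ is intrinsically $n$-linked mod 4.

Now embed $H$ as in Lemma \ref{even}, and embed $K_{4,4}$ in any way. As $K_{4,4}$ does not contain three disjoint cycles, Lemma \ref{upper} applies with $s=1$ and $t=2$. Suppose that the resulting embedding of $G_n$ contains an $n$-component link that is connected mod 2. Since $n>3$, conclusion (b) holds, and there is a link $L_0$ in $H$, connected mod 2, with
\[
n\leq|L_0|+w(L_0).
\]
By Lemma \ref{structure}, $|L_0|\leq2$ and $w(L_0)\leq 2+(n-4)$, so both are equalities. Thus $L_0$ has two components and contains two legs. Since $n-4\geq1$, it also contains the spine. By Lemma \ref{structure}(i), $L_0$ is special. But then its linking number is even, and it is not connected mod 2. This contradiction shows that $G_n$ is not intrinsically $n$-linked mod 2.
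\end{proof}

\section{Iterated constructions}

In the embedding of $G_n$ above, we only showed that odd linking numbers fall short by at least one component. We obtain a larger gap by using the output of the gluing construction as its next input. The point is that a special link has ten Petersen edges, while every other link through the spine has at most nine.

From now on the spine is not subdivided, and $E$ is the set of all fifteen Petersen edges. Fix $k\geq1$, and let $n=10^k$ and $M=15\cdot32\,n$. Define rooted graphs
\[
X_0=K_{4,4},\qquad X_{j+1}=H[E,X_j,M],
\]
where the root of $X_{j+1}$ is the spine of $H$.

\begin{theorem}\label{gap}
For every $k\geq 1$ there is a graph that is intrinsically $10^k$-linked mod $4$, and has an embedding in which every link that is connected mod $2$ has at most $2\cdot 9^k$ components.
\end{theorem}

\begin{proof}
We show that $X_k$ is such a graph.

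First we prove by induction that every embedding of $X_j$ contains a link, connected mod 4, that either has at least $n$ components, or contains the root and has at least $10^j+1$ components. The case $j=0$ is Lemma \ref{k44}. For the inductive step, apply Lemma \ref{lower} with $s=10^j$. A special link $L_0$ has $w(L_0)=10$, and it contains the spine, which is not in $E$. So conclusion (b) gives a link that contains the root of $X_{j+1}$ and has at least $10^{j+1}+2$ components. This completes the induction. Taking $j=k$ shows that $X_k$ is intrinsically $10^k$-linked mod 4.

Next, let
\[
s_j=\frac{9^{j+1}-1}{8},\qquad t_j=2\cdot9^j,
\]
so that $s_0=1$ and $s_{j+1}=9s_j+1$. We prove by induction that $X_j$ has an embedding in which every link that is connected mod 2 has at most $t_j$ components, and has at most $s_j+1$ if it contains the root. For $j=0$ any embedding will do.

Given such an embedding of $X_j$, embed $H$ as in Lemma \ref{even} and apply Lemma \ref{upper}. Let $L$ be a link in the resulting embedding of $X_{j+1}$ that is connected mod 2. In case (a) we have $|L|\leq\max(t_j,2s_j+1)$, and in case (b) Lemma \ref{structure} gives $|L|\leq2+10s_j$. Since
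\[
2+10s_j=\frac{5\cdot9^{j+1}+3}{4}\leq t_{j+1},
\]
we have $|L|\leq t_{j+1}$ in both cases.

Suppose that $L$ contains the root of $X_{j+1}$. The root lies in no copy of $X_j$, so we are in case (b), and $L_0$ contains the spine. As $L_0$ is connected mod 2, it is not special. Lemma \ref{structure}(ii) now gives $w(L_0)\leq9$, and so
\[
|L|\leq2+9s_j=s_{j+1}+1 .
\]
This completes the second induction, and the case $j=k$ is the required embedding.
\end{proof}

\end{document}
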